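\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{rems}[theorem]{Remarks}

\newcommand{\KK}{K\!K}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
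\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}
\title{Chern--Simons invariants of non-unitary flat bundles in $\KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohsen constructed an element of equivariant $\KK$-theory with real coefficients which pulls back to the $\alpha$-invariant of every trivialised unitary flat vector bundle. We construct such an element for all trivialised flat vector bundles, unitary or not. Its definition uses traces and no differential forms. More generally, for every Lie group with finitely many components, we show that all real characteristic classes of flat bundles come from $\KK$-theory. Finally we determine when the trivialisation can be omitted. For $\Gamma\subseteq GL_n(\C)$ acting on a manifold $X$, the $\alpha$-invariant with coefficients in $\C/\Z$ comes from the $\KK$-theory of $X\rtimes\Gamma$ if and only if the isotropy groups are torsion-free.
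\end{abstract}

\section*{Introduction}
The forms of Chern and Simons \cite{CS} give rise to odd cohomology classes of flat vector bundles. Atiyah, Patodi and Singer \cite{APS2,APS3} collected these into a single class in $K$-theory. A flat bundle $V$ on a compact manifold $M$ has an invariant $\bar\alpha(V)\in K^1(M;\C/\Z)$, which computes relative $\eta$-invariants, and a trivialisation $\beta$ of $V$ lifts it to a class $\alpha(V,\beta)\in K^1(M;\C)$. Both classes are real when $V$ is unitary. In general they have an imaginary part, given by the Borel classes of $V$. The volume of a hyperbolic $3$-manifold is the basic example.

The original definition passes through differential forms, and \cite{APS3} proposes that traces on von Neumann algebras should give a direct one. For unitary bundles this was achieved by Antonini, Azzali and Skandalis \cite{AAS14}. In \cite{AAS16} they introduced $\KK$-theory with coefficients in $\R$ and $\R/\Z$ and defined $\rho$-classes of unitary representations. In particular they obtained a class in $\KK^1_{\Gamma,\R/\Z}(\C,\C)$ for every unitary representation of $\Gamma$ with torsion-free image. Mohsen \cite[Section 4]{Mo} constructed one element in the real $\KK$-theory of the groupoid $U_n\rtimes U_n^\delta$ which pulls back to $\alpha(V,\beta)$ for every trivialised unitary flat bundle of rank $n$. More recently, Willett \cite{Wi} has related the relative $\eta$-invariant to a secondary pairing in $K$-homology, and the Godbillon--Vey invariant has been studied in $\KK$-theory in \cite{AAS26}.

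Mohsen's theorem has two hypotheses, unitarity and a trivialisation. Unitarity is essential to the method. It rests on an isomorphism of flat bundles $V\otimes W\simeq W^n$, with $W$ unitary flat, and this forces the imaginary part of $\alpha$ to vanish \cite[Section 3]{Mo}. In this article we remove the first hypothesis and find the exact substitute for the second. We call an element of $\KK$-theory \emph{classifying} for an invariant if its pullbacks compute that invariant.

\begin{enumerate}
\item We define $\alpha$ by means of a determinant, without differential forms, for arbitrary flat bundles over an arbitrary tracial $C^*$-algebra (Theorem~\ref{thm:det}).
\item We construct an explicit classifying element for $\alpha$ in the $\KK$-theory with complex coefficients of $GL_n(\C)\rtimes GL_n(\C)^\delta$ (Theorem~\ref{thm:main}). It is obtained by a transfer from a cocompact lattice. For $U_n$ and the trivial lattice, the construction returns Mohsen's element.
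\item Let $\Gamma$ be any subgroup of a Lie group with finitely many components, acting on a manifold $X$. Then \emph{every} real characteristic class of $X\rtimes\Gamma$ has a canonical classifying element (Theorem~\ref{thm:all}).
\item For $\Gamma\subseteq GL_n(\C)$, the invariant $\bar\alpha$ has a classifying element on $X\rtimes\Gamma$ if and only if the isotropy groups are torsion-free (Theorem~\ref{thm:sharp}).
\end{enumerate}

The first result combines the torus algebras of \cite{AAS16} with the determinant of de la Harpe and Skandalis \cite{HS}. The second lifts to $\KK$-theory the classical averaging of forms over a compact quotient of a Lie group \cite{BW}. The last two use Kasparov's Dirac--dual Dirac argument \cite{Kas} and theorems of Guentner, Higson and Weinberger \cite{GHW} and Tu \cite{Tu}. These tools were applied to unitary representations in \cite{AAS16}.

One case is left open. For flat bundles over an infinite-dimensional algebra, we obtain a classifying element only when the holonomy group embeds coarsely in Hilbert space. Proposition~\ref{prop:nogo} shows that an explicit element of the kind found for $GL_n(\C)$ cannot exist for a $\mathrm{II}_1$ factor.

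The article is arranged as follows.
\smallskip

Section~\ref{s:cs} fixes conventions for Chern--Simons forms.
\smallskip

Section~\ref{s:kk} recalls $\KK$-theory with coefficients and defines classifying elements.
\smallskip

Section~\ref{s:det} contains the $K$-theoretic definition of the complex $\alpha$-invariant.
\smallskip

Section~\ref{s:transfer} constructs the transfer and the classifying element for $GL_n(\C)$.
\smallskip

Section~\ref{s:all} treats arbitrary characteristic classes and bundles without trivialisation.

\section{Chern--Simons forms}\label{s:cs}
In this section we recall the Chern--Weil theory that we need. It is that of \cite[Section 1]{Mo}, except that we allow Banach algebras as in \cite{Kar}.

\bigskip

Let $M$ be a compact smooth manifold, possibly with boundary, and let $B$ be a unital Banach algebra with a continuous trace $\tau$. A \emph{$B$-bundle} is a locally trivial bundle of finitely generated projective right $B$-modules. Bundles and their isomorphisms can be made smooth, and we do so without comment. We write $K^*(M;B)=K_*(C(M,B))$. For connections on a $B$-bundle, with $\nabla_t=(1-t)\nabla_0+t\nabla_1$, put
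\[
\Ch_\tau(\nabla)=\tau\big(e^{\nabla^2/2\pi i}\big),\qquad
\CS_\tau(\nabla_1,\nabla_0)=\frac1{2\pi i}\int_0^1\tau\big(\dot\nabla_t\,e^{\nabla_t^2/2\pi i}\big)\,dt .
\]
The second form is taken modulo exact forms. Both are natural, additive under direct sums and invariant under isomorphisms. The following identities are standard, and their proofs use only the trace property.

\begin{prop}\label{prop:cs}
\begin{enumerate}
\item $d\CS_\tau(\nabla_1,\nabla_0)=\Ch_\tau(\nabla_1)-\Ch_\tau(\nabla_0)$.
\item $\CS_\tau(\nabla_2,\nabla_0)=\CS_\tau(\nabla_2,\nabla_1)+\CS_\tau(\nabla_1,\nabla_0)$.
\item If $\nabla^E$ is a connection on a complex vector bundle, then
\[\CS_\tau(\nabla^E\otimes\nabla_1,\nabla^E\otimes\nabla_0)=\Ch(\nabla^E)\wedge\CS_\tau(\nabla_1,\nabla_0).\]
\item If $j:B'\to B$ is a continuous unital homomorphism, then $\Ch_\tau(j_*\nabla)=\Ch_{\tau\circ j}(\nabla)$, and likewise for $\CS$.
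\end{enumerate}
\end{prop}

If $\nabla_0$ and $\nabla_1=\nabla_0+\theta$ are flat, then $\nabla_t^2=(t^2-t)\theta^2$. Hence $\CS_\tau(\nabla_1,\nabla_0)$ is the closed form
\begin{equation}\label{eq:cs}
\cs_\tau(\theta)=\sum_{k\geq0}\frac{(-1)^kk!}{(2\pi i)^{k+1}(2k+1)!}\,\tau(\theta^{2k+1}).
\end{equation}
The odd Chern character of an automorphism $T$ is $\Ch_\tau(T)=[\CS_\tau(T^{-1}\nabla T,\nabla)]$. For ordinary bundles we use the usual trace $\Tr$, and $\Ch$ identifies $K^*(M;\C):=K^*(M)\otimes\C$ with $H^*(M;\C)$. (The letters $\R,\C,\R/\Z,\C/\Z$ in this position always denote coefficient groups.)

\begin{dfn}
Let $(V_0,\nabla_0)$ and $(V_1,\nabla_1)$ be flat $B$-bundles and $\beta:V_0\to V_1$ an isomorphism, not assumed flat. Their \emph{$\alpha$-invariant} is
\[
\alpha(V_0,V_1,\beta)=\Ch^{-1}\big[\CS_\tau(\beta\nabla_0\beta^{-1},\nabla_1)\big]\in K^1(M;\C).
\]
When $V_1$ is trivial as a flat bundle, we write $\alpha(V_0,\beta)$.
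\end{dfn}

Let $\tilde M\to M$ be a principal $\Gamma$-bundle, with $\Gamma$ discrete, and let $\phi:\Gamma\to GL_n(\C)$ be a representation. The sections of the associated flat bundle $V$ are the maps $s:\tilde M\to\C^n$ with $s(xh)=\phi(h)^{-1}s(x)$. A trivialisation is a map $\beta:\tilde M\to GL_n(\C)$ with $\beta(xh)=\beta(x)\phi(h)$. It carries the flat connection to $d-d\beta\,\beta^{-1}$. Therefore
\begin{equation}\label{eq:xi}
\Ch\alpha(V,\beta)=[\beta^*\xi_n],\qquad \xi_n=\cs_{\Tr}(-dg\,g^{-1}).
\end{equation}
Here $\xi_n$ is a closed right-invariant form on $GL_n(\C)$, so $\beta^*\xi_n$ descends to $M$.

Of the class $\bar\alpha(V)\in K^1(M;\C/\Z)$ of a flat bundle of rank $n$ we use two properties \cite{APS2,APS3,JW}. It is natural under pullback, and its Bockstein image in $K^0(M)$ is $[V]-n$, up to the sign convention.

A finite polyhedron has the homotopy type of a compact manifold with boundary. So $\alpha$ and $\bar\alpha$ are defined over finite polyhedra as well.

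\section{$\KK$-theory with coefficients and classifying elements}\label{s:kk}
In this section we recall the groups of \cite{AAS16} for transformation groupoids. Non-separable algebras are treated as in that article.

\bigskip

Let $\Gamma$ be a countable group acting on the right on a second countable locally compact space $X$. For a $\sigma$-unital $\Gamma$-algebra $B$, put
\[
RK^i_\Gamma(X;B)=\KK^i_{X\rtimes\Gamma}(C_0(X),C_0(X)\otimes B).
\]
This is Kasparov's group $R\KK^\Gamma_i(X;\C,B)$. We use the following properties \cite{Kas,LG}.
\begin{itemize}
\item It is a module over the commutative ring $\KK_\Gamma(\C,\C)$.
\item It is contravariant and homotopy invariant for all continuous equivariant maps, proper or not.
\item If $\Omega$ is compact, then $RK_\Gamma^*(X\times\Omega;B)=RK^*_\Gamma(X;C(\Omega)\otimes B)$.
\item If $\Gamma$ acts freely and properly on $X$ and trivially on $B$, then $RK^*_\Gamma(X;B)=RK^*(X/\Gamma;B)$. For compact $X/\Gamma$ this is $K^*(X/\Gamma;B)$.
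\end{itemize}

For a $\mathrm{II}_1$ factor $N$, let $B_\R=N$, and let $B_{\R/\Z}$ be the suspension of the mapping cone of $\C\to N$. Both carry the trivial action. For $R=\R$ or $\R/\Z$ we have $K_0(B_R)=R$ and $K_1(B_R)=0$.

\begin{dfn}[\cite{AAS16}]
For $R=\R$ or $\R/\Z$ we write
\[
\KK^i_R(X\rtimes\Gamma):=\KK^i_{X\rtimes\Gamma,R}(C_0(X),C_0(X))=\varinjlim_N RK^i_\Gamma(X;B_R).
\]
We put $\KK_\C=\KK_\R\oplus i\KK_\R$ and $\KK_{\C/\Z}=\KK_{\R/\Z}\oplus i\KK_\R$. For an uncountable discrete group we take the projective limit over the countable subgroups, as in \cite[Section 2]{Mo}.
\end{dfn}

The group $\KK^i_\R$ is a real vector space. For a finite polyhedron $Y$ and any one factor $N$, the universal coefficient theorem gives
\begin{equation}\label{eq:uct}
K^i(Y;B_R)=\Hom(K_i(Y),R)=K^i(Y;R).
\end{equation}

A tracial state $\tau$ on a $C^*$-algebra $A$ defines a class $[\tau]\in\KK_\R(A,\C)$. It is compatible with Chern--Weil theory \cite{AAS14,Sch}:
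\begin{equation}\label{eq:cw}
\Ch(x\otimes_A[\tau])=\Ch_\tau(x)\qquad\text{for }x\in K^*(M;A).
\end{equation}

Suppose that $\Gamma$ preserves a probability measure $\mu$ on a compact metrisable space $\Omega$. The crossed product $C(\Omega)\rtimes_r\Gamma$ has the trace $\sum a_hw_h\mapsto\int a_e\,d\mu$, where the $w_h$ are the canonical unitaries. Left multiplication by $C(\Omega)$ and by the $w_h$ then defines a class
\[[\mu]\in\KK_{\Gamma,\R}(C(\Omega),\C),\]
see \cite{AAS20} or \cite[Section 2]{Mo}. For $\Omega$ a point, this is the idempotent $[\tr]$ of the group trace. In general the restriction of $[\mu]$ to the constants is $[\tr]$. These classes are compatible with restriction to subgroups.

A \emph{generalised morphism} $f:Y\to X\rtimes\Gamma$ from a finite polyhedron is a principal $\Gamma$-bundle $\tilde Y\to Y$ together with an equivariant map $\tilde f:\tilde Y\to X$. The structure group always reduces to a countable subgroup. Pulling back by $\tilde f$ gives a map
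\[f^*:\KK^i_R(X\rtimes\Gamma)\to K^i(Y;R).\]
By \eqref{eq:cw} we have $f^*[\tr]=1$, since this class is represented by a flat bundle whose fibre has trace $1$.

\begin{dfn}
Let $R$ be one of $\R$, $\C$, $\R/\Z$, $\C/\Z$. A \emph{characteristic class} $c$ of $X\rtimes\Gamma$ assigns to each isomorphism class of generalised morphisms $f:Y\to X\rtimes\Gamma$ an element $c(f)\in K^i(Y;R)$, naturally in $Y$. An element $x\in\KK^i_R(X\rtimes\Gamma)$ is \emph{classifying} for $c$ if $f^*x=c(f)$ for all $f$.
\end{dfn}

Naturality implies homotopy invariance. When $X$ is a manifold with a smooth action, it is therefore enough to consider smooth morphisms from compact manifolds with boundary.

\section{$K$-theoretic definition of the complex $\alpha$-invariant}\label{s:det}
In this section we express $\alpha$ through a determinant. Two representations acquire the same character after tensoring with the regular representation. We use only this equality of characters, and never an intertwiner, so unitarity plays no role.

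\bigskip

For a unital Banach algebra $B$ and $u\in GL_m(B)$, let $E_u$ be the $B$-bundle on $S^1=\R/\Z$ whose sections satisfy $s(x+1)=u^{-1}s(x)$. Let $[z]\in K^1(S^1)$ be the class of $e^{2\pi ix}$.

\begin{lem}\label{lem:kunneth}
Let $\Delta:K_1(B)\to\C$ be a homomorphism. There is a unique family of homomorphisms $\Delta_*:K^0(M;B)\to K^1(M;\C)$ which is natural in $M$, is $K^0(M)$-linear, and satisfies $\Delta_*[E_u]=\Delta[u]\cdot[z]$.
\end{lem}
\begin{proof}
The product map
\[
\big(K^0(M)\otimes K_0(B)\big)\oplus\big(K^1(M)\otimes K_1(B)\big)\to K^0(M;B)
\]
becomes an isomorphism after tensoring with $\Q$. Indeed, it is then part of a map of cohomology theories which is bijective on a point. It sends $[z]\otimes[u]$ to $\epsilon([E_u]-[B^m])$, for a universal sign $\epsilon$. So we may take $\Delta_*$ to be $0$ on the first summand and $\epsilon\id\otimes\Delta$ on the second.

Let $\nu$ be the difference of two such families. It vanishes on a point, since $K^1(\mathrm{pt})=0$. By linearity it vanishes on the first summand. Now take $a\in K^1(M)$ and $b=[u]\in K_1(B)$, and regard them as $\hat a\in K^0(M\times S^1)$ and $\hat b=[E_u]-[B^m]\in K^0(S^1;B)$. By the definition of the product,
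\[\hat a\times\hat b=\pm(ab)\times\mathsf b\quad\text{in }K^0(M\times S^1\times S^1;B),\]
where $\mathsf b$ is the Bott class of the torus. Since $\nu(\hat b)=0$, naturality and linearity give $\nu(ab)\times\mathsf b=0$. Multiplication by $\mathsf b$ is injective, so $\nu(ab)=0$. The target of $\nu$ is torsion-free, so $\nu=0$.
\end{proof}

Let $A$ be a unital $C^*$-algebra with a bounded trace $\tau$. Let $\tilde M\to M$ be a principal bundle with countable group $\Gamma$, and let $\phi_0,\phi_1:\Gamma\to A^\times$ be arbitrary homomorphisms. Denote by $V_0,V_1$ the associated flat bundles with fibre $A$, and let $\beta:V_0\to V_1$ be an isomorphism. (Bundles with another projective fibre $P$ are covered by replacing $A$ with $\mathrm{End}_A(P)$.)

The weight $\omega(h)=\max(1,\|\phi_0(h)\|,\|\phi_1(h)\|)$ is submultiplicative, so $\cB=\ell^1(\Gamma,\omega)$ is a Banach algebra. Let $D=A\otimes C^*_r\Gamma$, with the trace $\tau_D=\tau\otimes\tr$. The formula
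\[
j_k(h)=\phi_k(h)\otimes\lambda_h\qquad(k=0,1)
\]
defines two contractive homomorphisms $\cB\to D$. Since $\tr(\lambda_h)=0$ for $h\neq e$, we have
\begin{equation}\label{eq:equal}
\tau_D\circ j_0=\tau_D\circ j_1 .
\end{equation}
We form the torus algebra
\[
\cT=\{(b,f)\in\cB\times C([0,1],D):\ f(0)=j_0(b),\ f(1)=j_1(b)\}.
\]
For $(b,f)\in GL_m(\cT)$ with $f$ smooth, the determinant of de la Harpe and Skandalis \cite{HS} is
\[
\Delta(b,f)=\frac1{2\pi i}\int_0^1\tau_D\big(f(t)^{-1}f'(t)\big)\,dt .
\]
It is additive under products. Along a smooth path $(b_s,f_s)$, its derivative is $\frac1{2\pi i}(\tau_Dj_1-\tau_Dj_0)(b_s^{-1}\partial_sb_s)$, which is zero by \eqref{eq:equal}. So it defines a homomorphism $\Delta:K_1(\cT)\to\C$.

Let $\cL$ be a $\cB$-bundle and $\iota:j_{0*}\cL\to j_{1*}\cL$ an isomorphism. By Milnor's patching theorem \cite[\S2]{Mi71}, the modules
\[
\{(s,\zeta)\in\cL_x\times C([0,1],j_{1*}\cL_x):\ \zeta(0)=\iota j_0(s),\ \zeta(1)=j_1(s)\}
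\]
form a $\cT$-bundle $\cE(\cL,\iota)$. Conversely, a $\cT$-bundle determines a $\cB$-bundle $\cL$ and a $D$-bundle on $M\times[0,1]$ joining $j_{0*}\cL$ to $j_{1*}\cL$. Transport along $[0,1]$ shows that it has the form $\cE(\cL,\iota)$, with $\iota$ determined up to homotopy.

Take for $\cL$ the Mishchenko bundle $\cL_M=\tilde M\times_\Gamma\cB$. Then $j_{k*}\cL_M=V_k\otimes W$, where $W=\tilde M\times_\Gamma C^*_r\Gamma$. So we may take $\iota=\beta\otimes1$.

\begin{theorem}\label{thm:det}
For arbitrary flat $A$-bundles, unitary or not,
\[
\alpha(V_0,V_1,\beta)=\Delta_*\big[\cE(\cL_M,\beta\otimes1)\big]\quad\text{in }K^1(M;\C).
\]
\end{theorem}
\begin{proof}
Keep $\cT$ fixed. For a pair $(\cL,\iota)$ over any compact manifold, choose a connection $\nabla$ on $\cL$ and put
\[
c(\cL,\iota)=\CS_{\tau_D}\big(\iota(j_{0*}\nabla)\iota^{-1},\,j_{1*}\nabla\big).
\]
This form is closed, by \eqref{eq:equal} and parts 1 and 4 of Proposition~\ref{prop:cs}. If $\nabla'$ is another connection, then by parts 2 and 4 the form changes by
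\[\CS_{\tau_Dj_0}(\nabla',\nabla)-\CS_{\tau_Dj_1}(\nabla',\nabla)=0\]
modulo exact forms. Its class is natural, hence invariant under homotopies of $\iota$. It is also additive. So we obtain a natural homomorphism
\[\Ch^{-1}\circ\,c:K^0(M;\cT)\to K^1(M;\C),\]
which is $K^0(M)$-linear by part 3.

Let $u=(b,f)\in GL_m(\cT)$, with $f$ smooth and constant near the endpoints. The bundle $E_u$ corresponds to the pair formed by $\cL=E_b$ and $\iota(x)=f(x)^{-1}f(0)$, $0\le x\le1$. Indeed, the maps $f(tx)^{-1}f(0)$ identify $E_{f(0)}$ with $E_{f(t)}$, continuously in $t$. For the flat connection on $E_b$ we get $\iota\,d\,\iota^{-1}=d+f^{-1}df$. Hence $\int_{S^1}c(E_u)=\Delta(u)$, and Lemma~\ref{lem:kunneth} gives $\Ch^{-1}\circ\,c=\Delta_*$.

It remains to evaluate $c(\cL_M,\beta\otimes1)$, which we do with the flat connection of $\cL_M$. The two connections to be compared are flat, and their difference is $\theta\otimes1$, where $\theta=\beta\nabla_0\beta^{-1}-\nabla_1$. By \eqref{eq:cs},
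\[c(\cL_M,\beta\otimes1)=\cs_{\tau_D}(\theta\otimes1)=\cs_\tau(\theta).\qedhere\]
\end{proof}

\begin{rem}
For positive $\tau$, the number $2\pi\,\mathrm{Im}\,\Delta(b,f)$ is the logarithm of the ratio of the Fuglede--Kadison determinants of $j_0(b)$ and $j_1(b)$. Determinants twisted in this way also appear in L\"uck's work on $L^2$-torsion \cite{Lu}.
\end{rem}

\section{A transfer morphism in $\KK$-theory}\label{s:transfer}
In this section we construct the classifying element for $GL_n(\C)$. The morphism of \cite[Section 4]{Mo} integrates over a compact group. We integrate over a compact quotient instead.

\bigskip

Let $G$ be a second countable Lie group. As in \cite{Mo}, we write $\G$ for the underlying space and $G^\delta$ for the discrete group, which acts on $\G$ by right translation. We identify $H^*(\mathfrak g;\C)$ with the cohomology of the right-invariant forms on $G$. A smooth generalised morphism $f:M\to\G\rtimes G^\delta$ is a trivialised flat $G$-bundle, given by an equivariant map $\beta:\tilde M\to G$. For a right-invariant form $\xi$, the form $\beta^*\xi$ descends to a form $f^*\xi$ on $M$.

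Let $\Lambda\subseteq G$ be a discrete cocompact subgroup. The compact manifold $\Omega=\Lambda\backslash G$ has a $G$-invariant probability measure $\mu$. The map
\[
q:\G\times\Omega\to\Omega,\qquad q(g,y)=q_y(g)=yg^{-1},
\]
is invariant under the diagonal right action of $G$.

\begin{dfn}
For a countable subgroup $\Gamma\subseteq G$, consider the composition
\[
K^*(\Omega)\xrightarrow{\ q^*\ }RK^*_\Gamma(\G\times\Omega)=RK_\Gamma^*(\G;C(\Omega))\xrightarrow{\ \otimes[\mu]\ }\KK^*_\R(\G\rtimes\Gamma).
\]
These maps are compatible with restriction to subgroups. Passing to the limit and extending linearly, we obtain the \emph{transfer}
\[
\Psi_{G,\Lambda}:K^*(\Omega;\C)\to\KK^*_\C(\G\rtimes G^\delta).
\]
\end{dfn}

For a form $\eta$ on $\Omega$, put
\[P\eta=\int_\Omega q_y^*\eta\;d\mu(y).\]
Since $q_y(gh)=q_{yh^{-1}}(g)$ and $\mu$ is invariant, $P\eta$ is a right-invariant form on $G$. The map $P$ commutes with $d$, so it induces $P:H^*(\Omega;\C)\to H^*(\mathfrak g;\C)$.

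\begin{prop}\label{prop:pull}
For $a\in K^*(\Omega;\C)$ and $f:M\to\G\rtimes G^\delta$, we have
\[\Ch\big(f^*\Psi_{G,\Lambda}(a)\big)=f^*P(\Ch a).\]
\end{prop}
\begin{proof}
By linearity we may assume that $a$ is represented by a smooth map $u:\Omega\to M_m(\C)$ whose values are unitaries (odd case) or projections (even case). Let $f$ be given by a principal $\Gamma$-bundle $\tilde M$, with $\Gamma\subseteq G$ countable, and by $\beta:\tilde M\to G$.

Let $A=C(\Omega)\rtimes_r\Gamma$, with its trace $\tau$. Our convention is $(w_hbw_h^{-1})(y)=b(yh)$ for $b\in C(\Omega)$. Let $W$ be the flat $A$-bundle whose sections satisfy $s(xh)=w_h^{-1}s(x)$. Define
\[
T:\tilde M\to M_m(C(\Omega))\subseteq M_m(A),\qquad T(x)(y)=u\big(y\beta(x)^{-1}\big).
\]
This map is smooth in norm, because $\Omega$ is compact. It satisfies $T(xh)=w_h^{-1}T(x)w_h$, so it is an automorphism or a projection of $W^m$. By the definitions of $q^*$ and $[\mu]$,
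\[f^*\Psi_{G,\Lambda}(a)=[T]\otimes_A[\tau].\]

By \eqref{eq:cw}, the Chern character of this class is $\Ch_\tau[T]$. Computed with the flat connection of $W$, it is $\cs_\tau(T^{-1}dT)$ in the odd case and $\tau\big(Te^{(dT)^2/2\pi i}\big)$ in the even case. In both cases $\tau$ is applied to forms with values in $M_m(C(\Omega))$, where it equals $\int_\Omega\Tr(\cdot)\,d\mu$. So the result is
\[
\int_\Omega(q_y\circ\beta)^*\Ch(u)\,d\mu(y)=\beta^*P(\Ch u).\qedhere
\]
\end{proof}

The manifold $\Omega$ itself carries a trivialised flat bundle. Make $G\to\Omega$ a principal $\Lambda$-bundle by $g\cdot\lambda=\lambda^{-1}g$. The map $\beta_\Lambda(g)=g^{-1}$ is equivariant, so it defines a morphism $f_\Lambda:\Omega\to\G\rtimes G^\delta$.

\begin{lem}\label{lem:section}
For every right-invariant form $\xi$ on $G$, we have $P(f_\Lambda^*\xi)=\xi$.
\end{lem}
\begin{proof}
Let $y=\Lambda k$. The map $q_y$ lifts to $g\mapsto kg^{-1}$. Composing this lift with $\beta_\Lambda$ gives the right translation $g\mapsto gk^{-1}$. Hence $q_y^*f_\Lambda^*\xi=\xi$ for every $y$.
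\end{proof}

By Borel's theorem \cite{Bo}, $SL_n(\C)$ has a discrete cocompact subgroup. Its product with the scalar matrices $2^k$, $k\in\Z$, is a discrete cocompact subgroup of $GL_n(\C)$. We come to the main construction.

\begin{theorem}\label{thm:main}
Let $G=GL_n(\C)$ and let $\Lambda$ be a discrete cocompact subgroup. Let $a_\Lambda\in K^1(\Omega;\C)$ be the class that Theorem~\ref{thm:det} attaches to the trivialised flat bundle $f_\Lambda$. Then
\[
\Psi_{G,\Lambda}(a_\Lambda)\in\KK^1_\C(\G\rtimes G^\delta)
\]
is classifying for $\alpha$. That is, every trivialised flat vector bundle $(V,\beta)$ of rank $n$, with associated morphism $f$, satisfies
\[f^*\Psi_{G,\Lambda}(a_\Lambda)=\alpha(V,\beta).\]

More generally, if a Lie group $G$ has a discrete cocompact subgroup $\Lambda$, then for every $\xi\in H^*(\mathfrak g;\C)$ the element $\Psi_{G,\Lambda}(\Ch^{-1}f_\Lambda^*\xi)$ is classifying for $f\mapsto\Ch^{-1}f^*\xi$.
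\end{theorem}
\begin{proof}
By Proposition~\ref{prop:pull} and Lemma~\ref{lem:section},
\[
\Ch\big(f^*\Psi_{G,\Lambda}(\Ch^{-1}f_\Lambda^*\xi)\big)=f^*P(f^*_\Lambda\xi)=f^*\xi .
\]
This proves the second assertion. By Theorem~\ref{thm:det} and \eqref{eq:xi}, we have $a_\Lambda=\Ch^{-1}f_\Lambda^*\xi_n$ and $\alpha(V,\beta)=\Ch^{-1}f^*\xi_n$. So the first assertion is the case $\xi=\xi_n$.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Neither $a_\Lambda$ nor $\Psi_{G,\Lambda}$ is defined using differential forms or the Chern character. These enter only in the proofs.
\item For $G=U_n$ and $\Lambda=\{1\}$, the map $\Psi_{G,\Lambda}$ is Mohsen's morphism $\Psi_{U_n}$. Moreover $-d\beta_\Lambda\,\beta_\Lambda^{-1}=g^{-1}dg$, so $a_\Lambda=[\id]$. We recover the main theorem of \cite{Mo}.
\end{enumerate}
\end{rems}

The element of Theorem~\ref{thm:main} is a finite complex linear combination of classes of the following kind. An \emph{invariant unitary} on a topological group $G$ consists of a unital $C^*$-algebra $B$ with a tracial state $\tau_B$, a homomorphism $w:G^\delta\to U(B)$, and a continuous map $T:G\to U_m(B)$ such that $T(gh)=w_h^{-1}T(g)w_h$. Its pullback by a trivialised flat bundle is $[T\circ\beta]\otimes_B[\tau_B]$. We now show that such formulas do not extend to infinite rank.

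\begin{prop}\label{prop:nogo}
Let $A$ be a unital $C^*$-algebra with a tracial state which contains the UHF algebra $M_{2^\infty}$ unitally, for instance a $\mathrm{II}_1$ factor. Give $G=A^\times$ the norm topology. Then no linear combination of invariant unitaries on $G$ pulls back to $\alpha$ for all trivialised flat $A$-bundles.
\end{prop}
\begin{proof}
Let $(B,\tau_B,w,T)$ be an invariant unitary. Dividing by the null ideal of $\tau_B$ does not change the pullbacks, so we assume that $\tau_B$ is faithful. We claim that $T$ is constant on $SL_r(\C)\subseteq M_r(\C)\subseteq A$ for every $r=2^k$.

Conjugation by $w$ is a unitary representation $\pi$ of $G$ on $L^2(M_m(B),\tau_B)$. The vector $v=T(1)$ satisfies $\pi(g)v=T(g^{-1})$. So $\pi$ is strongly continuous on the closed invariant subspace $H$ generated by $v$. Fix $\varepsilon>0$, and choose $\delta>0$ such that $\|\pi(g)v-v\|\le\varepsilon$ whenever $\|g-1\|\le\delta$.

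Let $\nu$ be a symmetric absolutely continuous probability measure on $SL_4(\C)$ whose support is a neighbourhood of $1$ contained in $\{\|g-1\|\le\delta\}$. By property (T), there is $\kappa<1$ such that $\nu$ acts with norm at most $\kappa$ in every unitary representation without invariant vectors \cite[Chapter 1 and Appendix G]{BHV}.

For $r\geq4$, the group $SL_r(\C)$ contains $r/4$ commuting block copies of $SL_4(\C)$. Let $\nu_r$ be the product of the corresponding copies of $\nu$. It is supported in $\{\|g-1\|\le\delta\}$, so $\|\pi(\nu_r)v-v\|\le\varepsilon$. Let $p_r$ be the projection of $H$ onto the $SL_r(\C)$-invariant vectors. By the Howe--Moore theorem \cite{HM}, no block has a non-zero invariant vector in $(1-p_r)H$. Hence $\pi(\nu_r)$ has norm at most $\kappa^{r/4}$ on that space, and
\[
\|(1-p_r)v\|\le\varepsilon+\kappa^{r/4}\|v\| .
\]
The left side is non-decreasing in $r$, because the groups $SL_r(\C)$ increase. So it is at most $\varepsilon$ for all $r$. As $\varepsilon$ is arbitrary, $p_rv=v$, and the claim follows.

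Now take $M=SU_2$, with trivial holonomy and with $\beta$ the inclusion $SU_2\subseteq G$. Then $T\circ\beta$ is constant, so every invariant unitary pulls back to $0$. But $\alpha=-\frac12[\id]$, which is non-zero in $K^1(SU_2;\C)$.
\end{proof}

\section{Classifying elements for arbitrary characteristic classes}\label{s:all}
In this section we drop the lattice and the trivialisation. The elements obtained are less explicit than those of Section~\ref{s:transfer}, but they are canonical.

\bigskip

For a countable group $\Gamma$, let $\uE$ be a second countable locally compact model of the universal proper $\Gamma$-space \cite[Lemma 4.1]{KS}. We use two published results.

\begin{itemize}
\item (Tu \cite{Tu}.) Suppose that $\Gamma$ embeds coarsely in Hilbert space. Then there are a separable $\Gamma$-$C_0(\uE)$-algebra $\cP$ and classes $\eta\in\KK_\Gamma(\C,\cP)$ and $d\in\KK_\Gamma(\cP,\C)$ such that $\gamma=\eta\otimes_\cP d$ pulls back to $1$ in $RK^0_\Gamma(\uE)$.
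\item (Guentner, Higson and Weinberger \cite{GHW}.) Countable linear groups are exact, and so embed coarsely in Hilbert space. The same holds for countable subgroups of a Lie group with finitely many components, since these are virtually central extensions of linear groups.
\end{itemize}

The next lemma is Kasparov's argument \cite{Kas}, with a parameter space. We include the proof for convenience.

\begin{lem}\label{lem:gamma}
Let $\Gamma$ be countable and coarsely embeddable. For every second countable locally compact $\Gamma$-space $X$, the projection $p:X\times\uE\to X$ induces a bijection
\[
p^*:\gamma\cdot RK^*_\Gamma(X;B_R)\to RK_\Gamma^*(X\times\uE;B_R).
\]
The element $\gamma$ is an idempotent. It is independent of the choices and compatible with restriction to subgroups.
\end{lem}
\begin{proof}
Let $y\in RK^*_\Gamma(X\times\uE;B_R)$. Tensoring with $\cP$ over $C_0(\uE)$ gives a class $\sigma(y)\in R\KK^\Gamma_*(X;\cP,\cP\otimes B_R)$. Put
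\[s_X(y)=\eta\otimes_\cP\sigma(y)\otimes_\cP d\in RK^*_\Gamma(X;B_R).\]
This construction is natural in $X$. Since $\sigma(p^*x)=1_\cP\otimes x$, we have $s_X(p^*x)=\gamma x$.

Let $p_1,p_2:X\times\uE\times\uE\to X\times\uE$ be the maps which keep the first and the second copy of $\uE$ respectively. They are equivariantly homotopic. Hence
\[
p^*s_X(y)=s_{X\times\uE}(p_2^*y)=s_{X\times\uE}(p_1^*y)=\gamma y=y .
\]
So $s_X$ is a right inverse of $p^*$, and its range is the range of $s_Xp^*=\gamma$. This proves the bijection.

The same argument applies with $\C$ in place of $B_R$. If $\gamma'$ arises from other choices, then $p^*\gamma'=p^*1$, so $\gamma\gamma'=\gamma$. By symmetry $\gamma=\gamma'$, and $\gamma^2=\gamma$. Finally, $\uE$ is also a universal proper space for every subgroup, so the restriction of $\gamma$ is the element $\gamma$ of the subgroup.
\end{proof}

Let $E$ be a contractible, locally finite, countable simplicial complex with a free simplicial action of $\Gamma$. Every free and proper second countable locally compact $\Gamma$-space has an equivariant map to $E$, unique up to equivariant homotopy. Thus a class $\tilde c\in RK^*_\Gamma(X\times E;B_R)$ defines a characteristic class
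\[f\mapsto(\tilde f,b)^*\tilde c,\]
where $b:\tilde Y\to E$ is any equivariant map.

\begin{lem}\label{lem:char}
Let $X$ be a manifold and $R=\R$ or $\R/\Z$. For each factor $N$, this construction is a bijection from $RK^*_\Gamma(X\times E;B_R)$ onto the set of characteristic classes of $X\rtimes\Gamma$ with coefficients in $R$.
\end{lem}
\begin{proof}
The space $Z=(X\times E)/\Gamma$ is a bundle with fibre $X$ over a locally finite countable complex. It is therefore a separable metrisable absolute neighbourhood retract. By \cite{Mi59}, it is homotopy equivalent to a locally finite countable complex $Z'$. Let $Z_1\subseteq Z_2\subseteq\cdots$ be finite subcomplexes exhausting $Z'$.

Homotopy classes of morphisms $Y\to X\rtimes\Gamma$ correspond to homotopy classes of maps $Y\to Z$, and hence to $\varinjlim_k[Y,Z_k]$. So the characteristic classes form the group $\varprojlim_kK^i(Z_k;R)$.

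On the other hand, $RK^i_\Gamma(X\times E;B_R)=RK^i(Z';B_R)$. By the stabilisation theorem, this is the set of homotopy classes of maps from $Z'$ to a space of Kasparov operators on the standard Hilbert $B_R$-module. We therefore have Milnor's exact sequence
\[
0\to\varprojlim\nolimits^1K^{i-1}(Z_k;R)\to RK^i(Z';B_R)\to\varprojlim K^i(Z_k;R)\to0 .
\]
By \eqref{eq:uct}, the tower on the left consists of finite-dimensional vector spaces and linear maps if $R=\R$. It consists of compact Lie groups and continuous maps if $R=\R/\Z$. In both cases it satisfies the Mittag-Leffler condition, so $\varprojlim^1$ vanishes.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\Gamma$ be a discrete group whose countable subgroups embed coarsely in Hilbert space, for instance any subgroup of a Lie group with finitely many components. Let $\Gamma$ act smoothly on a second countable manifold $X$.
\begin{enumerate}
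\item Every characteristic class of $X\rtimes\Gamma$ with coefficients in $\R$ or $\C$ has a unique classifying element $x$ such that $\gamma[\tr]x=x$.
\item Suppose that the isotropy groups are torsion-free. Then every characteristic class with coefficients in $\R$, $\C$, $\R/\Z$ or $\C/\Z$ has a unique classifying element $x$ such that $\gamma x=x$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is enough to treat $R=\R$ and $R=\R/\Z$. We may also assume that $\Gamma$ is countable. Indeed, $\gamma$ and $[\tr]$ are compatible with restriction, so by uniqueness the elements obtained for the countable subgroups form an element of the projective limit.

We first choose a compact metrisable $\Gamma$-space $\Omega$, with an invariant probability measure $\mu$, such that $X\times\Omega$ has torsion-free isotropy groups. In case 2 we take a point. In case 1 we use an idea of \cite{AAS20}. For a finite cyclic subgroup $F\subseteq\Gamma$, let
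\[
\Omega_F=\{\omega:\Gamma\to F:\ \omega(gk)=\omega(g)k\text{ for all }k\in F\}\simeq F^{\Gamma/F}.
\]
The action $(\omega h)(g)=\omega(hg)$ preserves the product measure. The group $F$ acts freely, because $(\omega k)(e)=\omega(e)k$. We take $\Omega=\prod_F\Omega_F$.

The action on $S=X\times\Omega\times\uE$ is now free and proper. So there is an equivariant map $\rho:S\to X\times E$ which is the identity in the variable $X$.

\smallskip
\emph{Existence.} Let $c$ be a characteristic class, and let $\tilde c$ correspond to it by Lemma~\ref{lem:char}. By Lemma~\ref{lem:gamma}, there is $x'\in\gamma\cdot RK^*_\Gamma(X\times\Omega;B_R)$ with $p^*x'=\rho^*\tilde c$.

Let $f:Y\to X\rtimes\Gamma$ be a morphism, and choose equivariant maps $a:\tilde Y\to\uE$ and $b:\tilde Y\to E$. The two maps $\tilde Y\times\Omega\to X\times E$ given by
\[
(y,\omega)\mapsto\rho\big(\tilde f(y),\omega,a(y)\big)\qquad\text{and}\qquad(y,\omega)\mapsto\big(\tilde f(y),b(y)\big)
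\]
have the same first component. They are therefore equivariantly homotopic. It follows that $(\tilde f\times\id)^*x'$ is the pullback of $c(f)$ to $\tilde Y\times\Omega$.

In case 2, this says that $x'$ is classifying. In case 1, put $x''=x'\otimes_{C(\Omega)}[\mu]$. The restriction of $[\mu]$ to the constants is $[\tr]$, so
\[f^*x''=c(f)\cdot f^*[\tr]=c(f).\]
Then $x=[\tr]x''$ is classifying and satisfies $\gamma[\tr]x=x$.

\smallskip
\emph{Uniqueness.} Suppose that $x\in RK^*_\Gamma(X;B_R)$, for some factor $N$, represents a classifying element for the zero class. By \eqref{eq:uct} and Lemma~\ref{lem:char}, its pullback to $X\times E$ is zero. The projection $S\to X$ factors through $\rho$, so the pullback of $x$ to $S$ is zero. By Lemma~\ref{lem:gamma}, the pullback of $\gamma x$ to $X\times\Omega$ is zero. In case 2 this gives $\gamma x=0$. In case 1, the product with $[\mu]$ gives $\gamma[\tr]x=0$.
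\end{proof}

Let $G$ be a Lie group with finitely many components. Taking $\Gamma=G^\delta$, and for $X$ a point or $\G$, we see that every real characteristic class of flat $G$-bundles, or of trivialised flat $G$-bundles, has a classifying element. The uniqueness statement also settles the dependence on the lattice in Theorem~\ref{thm:main}.

\begin{cor}
For $G=GL_n(\C)$, the element $\gamma\,\Psi_{G,\Lambda}(a_\Lambda)$ does not depend on $\Lambda$. Its restriction to $U_n\rtimes U_n^\delta$ is $\gamma\,\Psi_{U_n}([\id])$.
\end{cor}
\begin{proof}
The actions are free, and $f^*\gamma=1$ for every $f$. So all these elements are classifying for $\alpha$ and fixed by $\gamma$. Apply part 2 of Theorem~\ref{thm:all}.
\end{proof}

Finally, let $\Gamma\subseteq GL_n(\C)$. A morphism $Y\to X\rtimes\Gamma$ determines a flat vector bundle of rank $n$ on $Y$, so $\bar\alpha$ is a characteristic class of $X\rtimes\Gamma$.

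\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be any subgroup of $GL_n(\C)$, with the discrete topology, acting smoothly on a second countable manifold $X$. The imaginary part of $\bar\alpha$ always has a classifying element in $\KK^1_\R(X\rtimes\Gamma)$. The class $\bar\alpha$ has a classifying element in $\KK^1_{\C/\Z}(X\rtimes\Gamma)$ if and only if the isotropy groups are torsion-free.
\end{theorem}
\begin{proof}
The two existence statements follow from Theorem~\ref{thm:all}.

For the converse, suppose that an element $g\in\Gamma$ of prime order $\ell$ fixes a point of $X$, and let $F=\langle g\rangle$. This gives a morphism of groupoids $F\to X\rtimes\Gamma$. For $R=\R$ and $R=\R/\Z$,
\[
\KK^1_{F,R}(\C,\C)=\varinjlim_N\ \Rep(F)\otimes K_1(B_R)=0,
\]
where $\Rep(F)$ is the representation ring. If a classifying element existed, we would therefore have $\bar\alpha(V)=0$ for every flat bundle $V$ induced by the inclusion $F\subseteq GL_n(\C)$. Applying the Bockstein map, we would get $[V]=n$ in $K^0$.

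Let $\chi$ be a faithful character of $F$, and consider the lens space $L_k=S^{2k-1}/F$ on which $F$ acts through $\chi$. By \cite[\S2.7]{At},
\[K^0(L_k)=\Rep(F)/(1-\chi)^k.\]
Evaluating characters at $g$, we find that $\Tr(g)-n$ is divisible by $(1-\chi(g))^k$ in $\Z[e^{2\pi i/\ell}]$, for every $k$. This ring is a Noetherian domain and $1-\chi(g)$ is not a unit, so $\Tr(g)=n$. This is impossible, since the eigenvalues of $g$ are roots of unity and are not all equal to $1$.
\end{proof}

\begin{cor}
Let $X_m$ be the manifold of injective linear maps $\C^n\to\C^m$, where $m\geq n$. The class $\bar\alpha$ has a canonical classifying element in $\KK^1_{\C/\Z}(X_m\rtimes GL_n(\C)^\delta)$. For every flat vector bundle $V$ of rank $n$ on a compact manifold, $\bar\alpha(V)$ is a pullback of this element once $m$ is large enough. There is no classifying element for $\bar\alpha$ in $\KK^1_{GL_n(\C)^\delta,\C/\Z}(\C,\C)$.
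\end{cor}
\begin{proof}
The action on $X_m$ is free. A morphism to $X_m\rtimes GL_n(\C)^\delta$ is a flat bundle together with an embedding, not required to be flat, into the trivial bundle of rank $m$. Such an embedding exists for large $m$. The last assertion holds because $GL_n(\C)$ has torsion.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Take for $X$ a point. The conclusion of part 1 of Theorem~\ref{thm:all} implies that the assembly map $K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is rationally injective, because classes fixed by $[\tr]$ factor through $C^*_r\Gamma$ (see \cite{AAS20}). A group for which this injectivity fails has been announced in \cite{OAI}. Granting that result, which we do not use, Theorem~\ref{thm:all} cannot hold for all groups.
\item Let $A$ be any tracial $C^*$-algebra and let $\Gamma\subseteq A^\times$ act on a manifold $X$ with an equivariant map $X\to A^\times$. Then $\alpha$ is a characteristic class of $X\rtimes\Gamma$. It has a classifying element whenever $\Gamma$ satisfies the hypothesis of Theorem~\ref{thm:all}. We do not know whether that hypothesis is needed for this particular class.
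\end{enumerate}
\end{rems}

\end{document}
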